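\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Small modules and special modules]{Small standard modules and special modules of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A standard module of a simply-laced quantum affine algebra is called small when the associated resolutions of graded quiver varieties are small. Hernandez found the small standard modules attached to Kirillov-Reshetikhin modules. We determine all small standard modules: for arbitrary Drinfeld polynomials, smallness is equivalent to explicit local conditions on the roots. This also settles the part of Nakajima's smallness problem about tame modules. The proof rests on a classification, in all untwisted types, of the simple modules whose $q$-character has a single dominant monomial. We deduce a numerical criterion for smallness in non simply-laced types, and make it explicit for Kirillov-Reshetikhin modules.

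\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} Primary 17B37, Secondary 16G20, 14L30, 81R50.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A resolution of singularities is small, in the sense of Borho and MacPherson \cite{BM}, if for each $d>0$ the locus where the fibers have dimension $d$ has codimension greater than $2d$. The cohomology of the fibers then computes the local intersection cohomology of the base. Nakajima's graded quiver varieties have natural resolutions, and their intersection cohomology governs the simple modules of simply-laced quantum affine algebras \cite{N1,N3}. So one would like to know which of these resolutions are small.

We first describe the question in terms of representations. Let $\Glie$ be a simple Lie algebra with set of nodes $I$, and let $q\in\CC^*$ not be a root of unity. The simple finite dimensional modules $L(m)$ of the quantum loop algebra are indexed by Drinfeld polynomials, or equivalently by dominant monomials $m$ \cite{CP}. Everything below factors along the cosets of $q^\ZZ$ in $\CC^*$, so we only consider
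$$m=\prod_{y\in I\times\ZZ}Y_y^{u_y(m)},\qquad P_i(u)=\prod_{p\in\ZZ}(1-uq^p)^{u_{i,p}(m)}.$$
We put $\supp(m)=\{y\mid u_y(m)\neq0\}$. The $V_y=L(Y_y)$ are the fundamental modules. The standard module $M(m)$ is an ordered tensor product with $u_y(m)$ factors $V_y$ for each $y$.

A module is \emph{special} if its $q$-character \cite{FR} has only one dominant monomial. It can then be computed by the algorithm of Frenkel and Mukhin \cite{FM}. Several families are known to be special: Kirillov-Reshetikhin modules \cite{N2,He1}, many minimal affinizations \cite{He2}, and snake modules \cite{MY}. To our knowledge, the special modules have not been classified before.

Nakajima calls $M(m)$ \emph{small} when the associated resolutions are small. This holds if and only if $L(m')$ is special for every dominant $m'\leq m$ (Theorem \ref{def}). He conjectured that the standard modules of tame modules and of Kirillov-Reshetikhin modules are small \cite[Conjecture 10.4]{N3}. Hernandez \cite[Theorem 1.2]{He3} gave the answer for Kirillov-Reshetikhin modules. A string of $k$ roots at the node $i$ gives a small module exactly when $k\leq2$, or when $i$ is an end node and $k\leq d_i+1$. Here $d_i$ is the number of nodes on the path from $i$ to the trivalent node, and $d_i=\infty$ in type $A$.

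\medskip
In this paper we give the answer for arbitrary Drinfeld polynomials.
\medskip

For $x=(j,s)$ and $y=(i,p)$, let $o(x,y)$ be the order of the pole of the normalized $R$-matrix of $(V_x,V_y)$, with the convention that it vanishes for $p\leq s$ (section \ref{rmat}). These integers are known in all types \cite[Appendix A]{KKOP2}. If $\Glie$ is simply-laced with Coxeter number $h$, and if $\sum_{l\geq1}\tilde c_{i,j}(l)z^l$ is the $(i,j)$ entry of the inverse of the quantized Cartan matrix, then by \cite{F}
$$o(x,y)=\tilde c_{i,j}(p-s-1)\ \text{ if }2\leq p-s\leq h,\qquad o(x,y)=0\ \text{ otherwise.}$$

\begin{defi}
For a monomial $m$ and $y\in I\times\ZZ$, set
$$e_y(m)=\sum_x o(x,y)\,u_x(m),\qquad f_y(m)=\sum_x o(y,x)\,u_x(m).$$
If $m$ is dominant, we say that $y$ is heavy for $m$ when $y\in\supp(m)$ and $e_y(m)\geq2$. The set of heavy points is denoted by $H(m)$.
\end{defi}

\begin{thm}[Smallness problem]\label{main}
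Let $\Glie$ be simply-laced and let $m$ be any dominant monomial. Then $M(m)$ is small if and only if the two following conditions hold.
\begin{enumerate}
\item[(i)] Each $y\in H(m)$ satisfies $e_y(m)\leq u_y(m)$ and $f_y(m)=0$.
\item[(ii)] Let $x\in\supp(m)$, and let $n$ be a monomial of $\chi_q(V_x)$ which has negative exponents only at points of $H(m)$. If $m'=mY_x^{-1}n$ is dominant, then $H(m')\subset H(m)$.
\end{enumerate}
\end{thm}

For a given $\Glie$, there is a bounded number of conditions for each root, and each of them involves only nearby roots. Condition (ii) is empty when $H(m)=\emptyset$, so we get:

\begin{cor}\label{simple}
Suppose that $\Glie$ is simply-laced and that the Drinfeld polynomials have simple roots. Then $M(m)$ is small if and only if $e_y(m)\leq1$ for all $y\in\supp(m)$.
\end{cor}

This corollary already covers the Kirillov-Reshetikhin modules. It also covers the tame modules, for which the answer is written out in Corollary \ref{tame}.

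The main ingredient is the classification of special modules. For $y=(i,p)$ put
\begin{equation}\label{phi}
\phi_y(m)=\max\ \sum_{j,s}a_{j,s}\bigl(u_{j,p-s-r_j}(m)-u_{j,p-s+r_j}(m)\bigr).
\end{equation}
The maximum is over the monomials $Y_{i,0}\prod_{j,s}A_{j,s}^{-a_{j,s}}$ of $\chi_q(V_{i,0})$; the symmetrizers $r_j$ and the root monomials $A_{j,s}$ are recalled in section \ref{qchar}.

\begin{thm}\label{special}
Let $\Glie$ be of any type. Then $L(m)$ is special if and only if $\phi_y(m)=0$ for all $y\in\supp(m)$. In this case all tensor powers of $L(m)$ are special, and therefore simple.
\end{thm}

When $\Glie$ is not simply-laced, we take the characterization by special modules as the definition of smallness.

\begin{thm}\label{num}
Let $\Glie$ be of any type. Then $M(m)$ is small if and only if $e_y(m')\leq u_y(m')$ for every dominant $m'\leq m$ and every $y\in\supp(m')$.
\end{thm}

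From this we obtain the analog of Hernandez's theorem in types $B$, $C$, $F$, $G$ (Theorem \ref{kr}). In these types we do not have a local criterion like Theorem \ref{main} for general $m$. We also do not treat the affinizations of infinite dimensional Kac-Moody algebras considered at the end of \cite{He3}.

The idea of the proof is to detect extra dominant monomials by poles of $R$-matrices. We use the diagonal entries computed in \cite{FM} and the results on real modules of \cite{KKKO,KKOP1}. The formula we need for the order of a pole was recently obtained by Cao, Fujita and Murakami \cite{CFM} when one of the modules is a cluster monomial. We give a direct proof when the second module is real. To pass from Theorem \ref{num} to Theorem \ref{main}, we read $o(x,y)$ as the dimension of an $\Ext^1$ group in a derived category, following \cite{HL,F}, and we break degenerations into triangles, in the spirit of \cite{B,KS,CY}.

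The paper is organized as follows. Section \ref{geom} recalls the geometric problem, and section \ref{back} the facts we use on $q$-characters and $R$-matrices. Section \ref{poles} contains the results on poles. Theorems \ref{special} and \ref{num} are proved in section \ref{spec}. In section \ref{proof} we prove Theorem \ref{main}, and then discuss type $A$ and the non simply-laced types.

\section{The geometric problem: small resolutions and small modules}\label{geom}

Let $\Glie$ be simply-laced. To finite dimensional $I\times\ZZ$-graded spaces $V$, $W$, Nakajima attaches a projective morphism $\pi:\mathfrak M^\bullet(V,W)\to\mathfrak M^\bullet_0(V,W)$ from a smooth variety to an affine variety, and the monomial $\prod Y_{i,p}^{\dim W_{i,p}}A_{i,p}^{-\dim V_{i,p}}$. Take $\dim W_y=u_y(m)$. The module $M(m)$ is small if and only if $\pi$ is small for all $V$ for which this monomial is dominant \cite[Remark 10.2]{N3}. We will use this notion only through the following result.

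\begin{thm}[{\cite[Theorem 10.3]{N3}, \cite[Theorem 4.8]{He3}}]\label{def}
$M(m)$ is small if and only if the modules $L(m')$, with $m'$ dominant and $m'\leq m$, are all special.
\end{thm}

In particular, if $M(m)$ is small and $m'\leq m$ is dominant, then $M(m')$ is small.

\section{Quantum affine algebras and their representations}\label{back}

Until section \ref{proof}, $\Glie$ is of any type. Modules are finite dimensional and of type $1$. The $q$-characters of simple modules do not depend on $q$ (see \cite{N3} in the simply-laced case, and the equivalence with Yangians \cite{GTL} in general). So we may assume that $q$ is generic, as in the references on $R$-matrices.

\subsection{Monomials and $q$-characters}\label{qchar}
Let $C$ be the Cartan matrix, and let $r_i$ be the coprime positive integers such that $(r_iC_{i,j})$ is symmetric. We write $Y_{i,p}$ for $Y_{i,q^p}$, and
$$A_{i,p}=Y_{i,p-r_i}Y_{i,p+r_i}\prod_{j\neq i}\prod_{k=1}^{-C_{j,i}}Y_{j,p+C_{j,i}+2k-1}^{-1}.$$
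These monomials are algebraically independent. For $y=(i,p)$, we call $p$ the \emph{height} of $y$, and we set
$$y^\pm=(i,p\pm2r_i),\qquad B_y=A_{i,p-r_i}.$$
So $B_y$ is the product of $Y_y$ and of a monomial in variables of smaller height. The letters $v,\gamma,\delta$ denote finitely supported families of nonnegative integers indexed by $I\times\ZZ$, and $B^{-v}=\prod B_y^{-v_y}$. The relation $m'\leq m$ means that $m'=mB^{-v}$ for some $v$.

Fix a total order $\prec$ on $I\times\ZZ$ which refines the order by height. We write $m_{\prec y}$ and $m_{\preceq y}$ for the corresponding parts of a monomial $m$. For $v\neq0$, let $\tp(v)$ be the largest point of the support of $v$. If $v$ is supported in $\{x\preceq y\}$, then
\begin{equation}\label{tri}
u_y(mB^{-v})=u_y(m)-v_y,\qquad u_x(mB^{-v})=u_x(m)\ \text{ for }x\succ y.
\end{equation}
This gives the following form of the right-negativity argument of \cite{FM}:
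\begin{equation}\label{top}
\text{if $v\neq0$ and $mB^{-v}$ is dominant, then }\tp(v)\in\supp(m).
\end{equation}

Let $\Mon(Z)$ be the set of monomials of $\chi_q(Z)$. The map $\chi_q$ is a ring morphism on the Grothendieck ring. The next facts are proved in \cite{CP,FR,FM,He3}; see in particular \cite[Propositions 3.8, 3.14 and Lemmas 3.11, 5.7, 5.9]{He3}.

\begin{prop}\label{known}
Let $m$, $m'$ be dominant.
\begin{enumerate}
\item All monomials of $L(m)$ are $\leq m$, and $m$ has multiplicity one. The module $L(mm')$ is a subquotient of $L(m)\otimes L(m')$.
\item The monomials of $V_{i,p}$ other than $Y_{i,p}$ involve only variables of height $>p$.
\item For each $j\in I$, $\chi_q(L(m))$ is a sum of expressions
$$n'\prod_\sigma\Bigl(1+\sum_{t=1}^{l}B_{x_t^+}^{-1}B_{x_{t+1}^+}^{-1}\cdots B_{x_l^+}^{-1}\Bigr).$$
Here the part of the monomial $n'$ in the variables $Y_{j,s}$ is a product of strings $\sigma=Y_{x_1}\cdots Y_{x_l}$, with $x_{t+1}=x_t^+$, and the product is over these strings.
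\item For $J\subset I$, the monomials of $L(m)$ in $m\ZZ[A_{j,s}^{-1}]_{j\in J,s\in\ZZ}$ correspond to those of the simple module of type $\Glie_J$ with Drinfeld polynomials $(P_j)_{j\in J}$.
\end{enumerate}
\end{prop}

Let $Y_{i,0}\prod A_{j,s}^{-a_{j,s}}$ be a monomial of $V_{i,0}$ other than $Y_{i,0}$. Looking at the variables of least height, we get from (2)
\begin{equation}\label{fund}
a_{i,r_i}=1,\qquad a_{j,s}=0\ \text{ for all other $(j,s)$ with }s\leq r_j.
\end{equation}
So each monomial $Y_yB^{-v}\neq Y_y$ of $V_y$ has $v_{y^+}=1$. A simple module $N$ is called \emph{real} if $N\otimes N$ is simple. By (\ref{top}), $V_y\otimes V_y$ is special, so $V_y$ is real. Another consequence of (\ref{fund}) is that for $m$ dominant
\begin{equation}\label{phirec}
\phi_y(m)=\phi_y(m_{\preceq y})=\max\bigl(0,\ \phi_y(m_{\prec y})-u_y(m)\bigr).
\end{equation}

\subsection{$R$-matrices}\label{rmat}
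Let $Z(z)$ be the module $Z$ shifted by a formal spectral parameter. The universal $R$-matrix gives isomorphisms over formal series
$$\RR_{Z,N}:Z(z)\otimes N\to N\otimes Z(z).$$
They are natural in $Z$ and $N$. We have $\RR_{Z\otimes Z',N}=(\RR_{Z,N}\otimes1)(1\otimes\RR_{Z',N})$, and similarly in the second argument. For a monomial $n$, put
$$\langle v,n\rangle=\sum_yv_y\bigl(u_y(n)-u_{y^-}(n)\bigr).$$
For example $\langle v,Y_y\rangle=v_y-v_{y^+}$.

\begin{prop}[{\cite[Section 2]{FM}}]\label{diag}
There are invertible series $t_{m,n}(z)$, multiplicative in each of the monomials $m$ and $n$, with the following properties.
\begin{enumerate}
\item Let $w$ be a highest weight vector of $N=L(n)$. The block of $\RR_{Z,N}$ from $Z\otimes w$ to $w\otimes Z$ has eigenvalues $t_{m',n}(z)$, for $m'\in\Mon(Z)$.
\item The ratio $t_{mB^{-v},n}/t_{m,n}$ is a rational function, and its order of vanishing at $z=1$ is $-\langle v,n\rangle$.
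\end{enumerate}
\end{prop}

The series $t_{m,n}$ is the eigenvalue of the abelian factor of the universal $R$-matrix. The ratio in (2) is computed in \cite[Lemma 2.6]{FM}: for $n=Y_{i,p}$, a factor $A_{j,s}^{-1}$ contributes $q^{r_i}(1-zq^{s-p-r_i})/(1-zq^{s-p+r_i})$ if $j=i$, and $1$ otherwise.

For $L=L(m)$ and $N=L(n)$, the normalized $R$-matrix $R_{L,N}=t_{m,n}^{-1}\RR_{L,N}$ is rational in $z$, and $R_{L,N}(z)^{-1}=R_{N,L}(z^{-1})$. Let $\oo(L,N)\geq0$ be the order of its pole at $z=1$, so that $o(x,y)=\oo(V_x,V_y)$. Set
$$\rr_{L,N}=\bigl((z-1)^{\oo(L,N)}R_{L,N}\bigr)\big|_{z=1},\qquad \dd(L,N)=\oo(L,N)+\oo(N,L).$$
By naturality and Proposition \ref{known} (1),
\begin{equation}\label{sub}
\oo(L(mm'),N)\leq\oo(L(m),N)+\oo(L(m'),N),
\end{equation}
and the same holds in the second argument.

\begin{prop}[{\cite[Section 3]{KKKO}, \cite[Sections 3, 4]{KKOP1}}]\label{kk}
Let $L$, $N$ be simple, with $N$ real.
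\begin{enumerate}
\item The images of $\rr_{L,N}$ and $\rr_{N,L}$ are simple. We have $\oo(N,N)=0$ and $\rr_{N,N}=\mathrm{id}$.
\item The map $(1\otimes\rr_{L,N})(\rr_{L,N}\otimes1)$ is not zero on $L\otimes N\otimes N$.
\item $L\otimes N$ is simple if and only if $\dd(L,N)=0$. If $\dd(L,N)>0$, each composition factor $S$ of $L\otimes N$ satisfies $\dd(S,N)<\dd(L,N)$.
\end{enumerate}
\end{prop}

Finally, for $p\in\ZZ$, consider the \emph{reflection} $Y_{j,s}\mapsto Y_{j,p-s}$ of highest monomials. It is obtained by twisting by the Cartan involution, taking the dual and shifting the spectral parameter (see \cite{C}, \cite[Section 4]{He2}). These operations preserve or reverse tensor products, and they transport intertwiners. So the reflection preserves real modules and the invariant $\dd$.

\section{Poles of $R$-matrices and preliminary results}\label{poles}

\subsection{Order of the pole}
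The inequality in the next statement is in \cite{CFM}, together with the equality when one of the two modules is a cluster monomial.

\begin{prop}\label{pole}
Let $L=L(m)$ and $N=L(n)$. Then
$$\oo(L,N)\geq\langle v,n\rangle\quad\text{whenever }mB^{-v}\in\Mon(L).$$
If $N$ is real and $mn$ is supported in $\{x\preceq y\}$, then equality holds for some such $v$ supported in $\{x\preceq y\}$.
\end{prop}

\begin{proof}
Put $k=\oo(L,N)$. The matrix $(z-1)^kR_{L,N}$ is regular at $z=1$. So the eigenvalues of its block in Proposition \ref{diag} are regular too, and this is the inequality.

We prove the second statement by induction on $\dd(L,N)$. If $k=0$, take $v=0$. Otherwise let $S=L(mnB^{-\gamma})$ be the image of $\rr=\rr_{L,N}$, viewed as a quotient of $L\otimes N$. The operator
$$(z-1)^k\,t_{mn,n}^{-1}\,\RR_{L\otimes N,N}=\bigl((z-1)^kR_{L,N}\otimes1\bigr)(1\otimes R_{N,N})$$
is regular at $z=1$, with value $\rr\otimes1$. On $S\otimes N$ it induces
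$$(z-1)^k\,(t_{mnB^{-\gamma},n}/t_{mn,n})\,R_{S,N}.$$
The value of this operator at $z=1$ is not zero, by Proposition \ref{kk} (2). Hence $\oo(S,N)=k-\langle\gamma,n\rangle$.

By (\ref{top}) and (\ref{tri}), $\gamma$ and $mnB^{-\gamma}$ are supported in $\{x\preceq y\}$. As $\dd(S,N)<\dd(L,N)$, the induction hypothesis gives $\delta$, supported in $\{x\preceq y\}$, such that
$$mnB^{-\gamma-\delta}\in\Mon(S),\qquad\langle\gamma+\delta,n\rangle=k.$$
Since $S$ is a quotient of $L\otimes N$, we can write $\gamma+\delta=v+v'$ with $mB^{-v}\in\Mon(L)$ and $nB^{-v'}\in\Mon(N)$. The first statement gives $\langle v',n\rangle\leq\oo(N,N)=0$. So $\langle v,n\rangle\geq k$.
\end{proof}

In particular, by (\ref{fund}), $o(x,y)=0$ unless $y$ has greater height than $x$.

\subsection{Tensor product with a fundamental module}

\begin{lem}\label{last}
Let $m$ be dominant and supported in $\{x\preceq y\}$, and let $L=L(m)$.
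\begin{enumerate}
\item $\oo(V_y,L)=0$, and $\dd(L,V_y)=\oo(L,V_y)\leq e_y(m)$.
\item $\oo(L,V_y)$ is the maximum of $v_y$ over the monomials $mB^{-v}$ of $L$ such that $v$ is supported in $\{x\preceq y\}$.
\item $\oo(L,V_y)\geq\phi_y(m)$, with equality if $L$ is real.
\item If $L(mY_yB^{-\gamma})$ is a composition factor of $V_y\otimes L$ and $\gamma\neq0$, then $\gamma_y>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows from (\ref{sub}) in the two arguments. Statement (2) is Proposition \ref{pole} for $N=V_y$.

For (3), let $y=(i,p)$ and let $m^\vee$ be the image of $m$ under $Y_{j,s}\mapsto Y_{j,p-s}$. Its variables have height $\geq0$, so $\oo(L(m^\vee),V_{i,0})=0$ by (\ref{sub}). Hence
$$\oo(L,V_y)=\dd(L,V_y)=\dd(L(m^\vee),V_{i,0})=\oo(V_{i,0},L(m^\vee)).$$
We apply Proposition \ref{pole} to the last pair. The numbers $\langle v,m^\vee\rangle$ are exactly the sums in (\ref{phi}).

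For (4), write $V=V_y$ and let $K\subset V\otimes L$ be the kernel of $\rr_{V,L}=R_{V,L}(1)$. The image of this map is simple and contains the product of the highest weight vectors, so it is $L(mY_y)$. Therefore $S=L(mY_yB^{-\gamma})$ is a subquotient of $K$. The operator
$$t_{mY_y,Y_y}\,\RR_{V\otimes L,V}^{-1}=(1\otimes R_{L,V}^{-1})(R_{V,V}^{-1}\otimes1)$$
is regular at $z=1$, and its value $1\otimes\rr_{V,L}$ is zero on $V\otimes K$. The operator it induces on $V\otimes S$ acts on the product of the highest weight vectors by the scalar $t_{mY_y,Y_y}/t_{mY_yB^{-\gamma},Y_y}$. So this scalar vanishes at $z=1$. By Proposition \ref{diag} (2), this means that $\gamma_y-\gamma_{y^+}>0$.
\end{proof}

The next lemma shows that the variables beyond $y$ have no effect on the part of the $q$-character below $y$.

\begin{lem}\label{cut}
Let $m$ be any dominant monomial and let $v$ be supported in $\{x\preceq y\}$. Then $mB^{-v}\in\Mon(L(m))$ if and only if $m_{\preceq y}B^{-v}\in\Mon(L(m_{\preceq y}))$.
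\end{lem}

\begin{proof}
We multiply $m_{\preceq y}$ by the other variables of $m$ one at a time, in increasing order. So it suffices to compare $L(n)$ and $L(nY_x)$, where $x\succ y$ and $n=n_{\preceq x}$. We have
$$\chi_q(V_x)\chi_q(L(n))=\chi_q(L(nY_x))+\sum_S\chi_q(S),$$
where $S$ runs over the other composition factors. Consider the coefficient of $nY_xB^{-v}$. As $v_{x^+}=0$, on the left it equals the coefficient of $nB^{-v}$ in $\chi_q(L(n))$. As $v_x=0$, the modules $S$ do not contribute on the right, by Lemma \ref{last} (4).
\end{proof}

\section{Special modules and numerical interpretation of the small property}\label{spec}

\subsection{Classification of special modules}
The following statement contains Theorem \ref{special}.

\begin{thm}\label{equiv}
For a dominant monomial $m$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L(m)$ is special.
\item[(b)] No monomial $mB^{-v}\neq m$ of $L(m)$ has $\tp(v)\in\supp(m)$.
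\item[(c)] $L(m_{\preceq y})\otimes V_y$ is simple for all $y\in\supp(m)$.
\item[(d)] $\oo(L(m_{\prec y}),V_y)\leq u_y(m)$ for all $y\in\supp(m)$.
\item[(e)] $\phi_y(m)=0$ for all $y\in\supp(m)$.
\end{enumerate}
They imply that all tensor powers of $L(m)$ are special. In particular $L(m)$ is real.
\end{thm}

\begin{proof}
Assume (b). The top of a nonzero sum $v^1+\cdots+v^k$ is the top of one of its terms. So by (\ref{top}), all tensor powers of $L(m)$ are special. This gives (a) and the last assertion.

Suppose that (b) fails at $y\in\supp(m)$. Among the monomials $n=mB^{-v}$ of $L(m)$ with $\tp(v)=y$, choose one with $\sum_xv_x$ minimal. We show that $n$ is dominant, so that (a) fails.

Let $j\in I$. By Proposition \ref{known} (3), $n$ is the product of a $j$-dominant monomial $n'\leq m$ and of one term for each string. If all these terms are $1$, then $n$ is $j$-dominant. Otherwise consider a term $B_{x_t^+}^{-1}\cdots B_{x_l^+}^{-1}$. Deleting its first factor gives another monomial of $L(m)$. By minimality, we must have $x_t^+=y$ and $v_y=1$. Then $t=l$, because $\tp(v)=y$. There is no other term different from $1$, because $v_y=1$. So $n=n'B_y^{-1}$ and $u_{y^-}(n')\geq1$. Among the variables $Y_{j,s}$, only $Y_y$ can then have a negative exponent in $n$. But $u_y(n)=u_y(m)-1\geq0$ by (\ref{tri}). So $n$ is $j$-dominant for all $j$, and (a) is equivalent to (b).

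By Proposition \ref{kk} (3) and Lemma \ref{last} (1), condition (c) at $y$ means that $\oo(L(m_{\preceq y}),V_y)=0$. So Lemma \ref{last} (2) and Lemma \ref{cut} show that (b) is equivalent to (c). Lemma \ref{last} (3) and (\ref{phirec}) show that (c) implies (e).

Next, (d) at a point $y$ implies (c) at this point. Indeed, the integers
$$\dd(L(m_{\prec y}Y_y^k),V_y)=\oo(L(m_{\prec y}Y_y^k),V_y)\qquad(k\geq0)$$
decrease strictly as long as they are positive, by Proposition \ref{kk} (3). After that they remain zero, by (\ref{sub}).

Finally, assume (e). We prove (d) by induction on $y\in\supp(m)$. If (d) holds at the points before $y$, then the monomial $m_{\prec y}$ satisfies (c), hence (b). So $L(m_{\prec y})$ is real. Lemma \ref{last} (3) and (\ref{phirec}) now give
$$\oo(L(m_{\prec y}),V_y)=\phi_y(m_{\prec y})\leq u_y(m).\qedhere$$
\end{proof}

\begin{rem}
Let $\Glie=sl_4$ and $m=Y_{1,1}Y_{3,1}Y_{2,4}$. For $y=(2,4)$, the monomial $Y_{2,0}A_{2,1}^{-1}A_{1,2}^{-1}A_{3,2}^{-1}$ gives the sum $-1+1+1>0$ in (\ref{phi}). So $L(m)$ is not special. This is the basic counterexample of \cite{He3}.
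\end{rem}

\subsection{Proof of Theorem \ref{num}}
Suppose that the inequalities hold. By Lemma \ref{last} (1), every dominant $m'\leq m$ satisfies condition (d) of Theorem \ref{equiv}. So $M(m)$ is small.

Conversely, suppose that $M(m)$ is small. As smallness passes to lower monomials, it suffices to prove $e_y(m)\leq u_y(m)$ for $y\in\supp(m)$. Apply Lemma \ref{last} (2) to each fundamental factor of $M(m_{\prec y})$ and multiply the resulting monomials. We get $m_{\prec y}B^{-v}\in\Mon(M(m_{\prec y}))$, with $v$ supported in $\{x\preceq y\}$ and $v_y=e_y(m)$.

This monomial belongs to a composition factor $L(n)$, where $n=m_{\prec y}B^{-\gamma}$. By (\ref{top}) and (\ref{tri}), $\gamma$ and $n$ are supported in $\{x\prec y\}$. So Lemma \ref{last} (2) gives $\oo(L(n),V_y)\geq e_y(m)$. The monomial $m'=mB^{-\gamma}$ is dominant, with $m'_{\prec y}=n$ and $u_y(m')=u_y(m)$. Since $L(m')$ is special, condition (d) gives $\oo(L(n),V_y)\leq u_y(m)$.\qed

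\section{Proof of Theorem \ref{main}}\label{proof}

Except in section \ref{nonsl}, $\Glie$ is now simply-laced. We first translate the order on dominant monomials into triangles. Then we prove the two implications of Theorem \ref{main}.

\subsection{Dominant monomials and triangles}
The set $I\times\ZZ$ is the union of two parity classes, with $(i,p)$ and $(j,p+1)$ in the same class when $i$ and $j$ are adjacent. Each $B_y$ involves a single class, and $o(x,y)=0$ for $x$, $y$ in different classes. So the conditions in Theorems \ref{main} and \ref{num} can be checked class by class, and we fix one class.

Let $\mathcal D$ be the bounded derived category of representations of a Dynkin quiver of type $\Glie$. By \cite{Ha}, its indecomposable objects $X_y$ are indexed by our class, and they form the mesh category. The Auslander-Reiten triangles are
$$X_{i,p-2}\to\bigoplus_{C_{i,j}=-1}X_{j,p-1}\to X_{i,p}\to X_{i,p-2}[1].$$
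We have $\Hom(X_y,X_y)=\CC$, and nonzero morphisms between distinct indecomposables increase the height. By \cite{HL,F},
$$o(x,y)=\dim\Ext^1(X_y,X_x).$$
An object $P=\bigoplus X_y^{u_y}$ corresponds to the dominant monomial $m_P=\prod Y_y^{u_y}$. We use the notations $\leq$, $u_y$, $e_y$, $f_y$, $H$ for objects as well. Thus
$$e_y(P)=\dim\Ext^1(X_y,P),\qquad f_y(P)=\dim\Ext^1(P,X_y).$$
We write $E\in U*W$ if there is a triangle $U\to E\to W\to U[1]$. The operation $*$ is associative, by the octahedral axiom.

\begin{lem}\label{triangles}
\begin{enumerate}
\item If $E\in U*W$, then $E\leq U\oplus W$. If moreover $U=X_x$, then $m_Em_W^{-1}\in\Mon(V_x)$.
\item If $P'\leq P$, there are a decomposition $P=U_1\oplus\cdots\oplus U_k$ into indecomposables and objects $N_0=0,N_1,\dots,N_k=P'$ such that $N_t\in U_t*N_{t-1}$.
\item If $\dim\Hom(X_y,X_z)\geq2$, then $\Ext^1(X_z,X_y)\neq0$.
\end{enumerate}
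\end{lem}

\begin{proof}
(1) Let $F$ be the cokernel of $\Hom(E,-)\to\Hom(U,-)$, and put $v_{y^+}=\dim F(X_y)$. The long exact sequence gives, for all $T$,
$$\dim\Hom(U\oplus W,T)-\dim\Hom(E,T)=\dim F(T)+\dim F(T[-1]).$$
For the Auslander-Reiten triangle starting at $X_y$, the functor $F$ is the simple functor at $X_y$, and $m_Um_Wm_E^{-1}=B_{y^+}$. The functions $\dim\Hom(X_y,-)$ are linearly independent. So in general $m_E=m_Um_WB^{-v}$.

If $U=X_x$, then $F$ is a quotient of the projective module $\Hom(X_x,-)$ over the mesh category. The multiplicity of $Y_xB^{-v}$ in $\chi_q(V_x)$ is the total dimension of the homology of the variety of quotients with this dimension vector \cite{N1,L,ST}. This variety is not empty, so the multiplicity is not zero.

(2) Take $\dim W_y=u_y(P)$. As $m_{P'}$ is dominant, the corresponding stratum of the affine graded quiver variety of $W$ is not empty \cite[Proposition 4.3.13]{Q}. By \cite{KS}, a point of this stratum is a module over the singular Nakajima category, in which the simple module at $y$ has multiplicity $u_y(P)$. The stratifying functor of \cite[Section 2 and Lemma 4.14]{KS} sends this module to $P'$, the simple module at $y$ to $X_y$, and short exact sequences to triangles. We apply it to a composition series.

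(3) Choose the orientation of the quiver so that $X_y$ is a projective representation. Then $X_z$ is also a representation, $z\neq y$, and $\Ext^1(X_y,X_z)=\Hom(X_z,X_y)=0$. So $\dim\Hom(X_y,X_z)-\dim\Ext^1(X_z,X_y)$ is the scalar product of two distinct roots. It is at most $1$.
\end{proof}

\begin{lem}\label{mono}
Let $m'\leq m$ be dominant. Then $e_y(m')\leq e_y(m)$ and $f_y(m')\leq f_y(m)$. If $f_y(m)=0$ and $e_y(m)\leq u_y(m)$, then the same holds for $m'$.
\end{lem}

\begin{proof}
The long exact sequences of the Auslander-Reiten triangles give $e_y(B_z)\geq0$ and $f_y(B_z)\geq0$ for all $z$. Moreover $e_y(B_y)=f_y(B_{y^+})=1$. So for $m'=mB^{-v}$,
$$e_y(m')\leq e_y(m)-v_y,\qquad0\leq f_y(m')\leq f_y(m)-v_{y^+}.$$
If $f_y(m)=0$, then $v_{y^+}=0$, and so $u_y(m')\geq u_y(m)-v_y$.
\end{proof}

\subsection{The conditions are necessary}
Suppose that $M(m)$ is small, and let $y\in H(m)$. Theorem \ref{num} gives $e_y(m)\leq u_y(m)$. Assume that $f_y(m)>0$. Then there are $z\in\supp(m)$ and a non-split triangle $X_y\to E\to X_z\to X_y[1]$. The summands of $E$ have greater height than $y$. By Theorem \ref{num}, $u_z(m)\geq e_z(m)\geq u_y(m)$. So
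$$m'=m\,(m_EY_y^{-1}Y_z^{-1})^{u_y(m)-1}$$
is dominant, and $m'\leq m$. We have $u_y(m')=1$ and $e_y(m')=e_y(m)\geq2$. This contradicts Theorem \ref{num}. So (i) holds for every small module.

We now prove more than (ii), namely that $H(P')\subset H(P)$ whenever $P'\leq P$ and $M(m_P)$ is small. In Lemma \ref{triangles} (2), write $N_{t-1}=X_{z_1}\oplus\cdots\oplus X_{z_l}$. Then $N_t\in U_t*X_{z_1}*\cdots*X_{z_l}$. So one passes from $P$ to $P'$ by a sequence of steps, each of which replaces an object $G\oplus X_z$ by an object of $G*X_z$. All intermediate objects give small modules. Hence we may assume that $P=G\oplus X_z$ and $P'\in G*X_z$.

Suppose that $y\in H(P')$ and $y\notin H(P)$. By Lemma \ref{mono}, $X_y$ is not a summand of $P$. By (i) for $P'$, we have $u_y(P')\geq2$ and $f_y(P')=0$. The restrictions of $P'\to X_z$ to the copies of $X_y$ are linearly independent: otherwise a split monomorphism $X_y\to P'$ would factor through $G$. So Lemma \ref{triangles} (3) gives $\Ext^1(X_z,X_y)\neq0$.

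It follows that $e_z(P)\geq e_z(P')\geq u_y(P')\geq2$, so $z\in H(P)$. By (i) for $P$ and Lemma \ref{mono}, we get $u_z(P')\geq e_z(P')>0$. But then $f_y(P')>0$, a contradiction.

\subsection{End of the proof of Theorem \ref{main}}
Suppose that $m=m_P$ satisfies (i) and (ii). Call an object $P'\leq P$ \emph{good} if $H(P')\subset H(P)$. By Lemma \ref{mono}, a good object satisfies (i), and so $e_y(P')\leq u_y(P')$ on its support. By Theorem \ref{num}, it suffices to prove that all $P'\leq P$ are good.

\medskip
\emph{Step 1. If $P_1=G\oplus X_z$ is good and $e_z(P_1)\leq1$, then each $P_2\in G*X_z$ is good.}

We may assume that the triangle is not split. Then its class spans $\Ext^1(X_z,G)$, so $\Ext^1(X_z,P_2)=0$ by the long exact sequence. Write $G=X_x\oplus G'$ with $\Ext^1(X_z,X_x)\neq0$ and $\Ext^1(X_z,G')=0$. Then $P_2=E\oplus G'$ with $E\in X_x*X_z$.

As $f_x(P_1)>0$ and $P_1$ satisfies (i), the point $x$ is not heavy for $P_1$. Therefore
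$$\dim\Ext^1(E,P_2)\leq e_x(P_2)+e_z(P_2)\leq e_x(P_1)\leq1.$$
So no summand of $E$ is heavy for $P_2$. A summand of $G'$ which is heavy for $P_2$ is heavy for $P_1$, by Lemma \ref{mono}. Hence $P_2$ is good.

\medskip
\emph{Step 2. Let $P_1=X_x\oplus W\oplus G$ be good, where $x\in\supp(m)$ and the summands of $W$ are indexed by points of $H(P)$. Then $P_2=E\oplus G$ is good for each $E\in X_x*W$.}

Let $\xi\in\Ext^1(W,X_x)$ be the class of the triangle. A summand of $W$ on which $\xi$ vanishes splits off from $E$, and we can move it to $G$. So we may assume that for each $z$, the components of $\xi$ on the copies of $X_z$ are linearly independent. Then $X_x$ is not a summand of $W$, and each summand $X_z$ of $W$ satisfies
$$u_z(W)\leq o(x,z)\leq e_z(P)\leq u_z(P).$$
Hence $P=X_x\oplus W\oplus G_0$ for some $G_0$, and $G\leq G_0$. By Lemma \ref{triangles} (1), we can apply (ii) to $n=m_Em_W^{-1}$. So $E\oplus G_0$ is good.

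Now $P_2\leq E\oplus G_0$ and $P_2\leq P_1$. A heavy summand of $P_2$ is a summand of $E$ or of $G$. By Lemma \ref{mono}, it is heavy for $E\oplus G_0$ in the first case and for $P_1$ in the second. Hence $P_2$ is good.

\medskip
\emph{Step 3.} Let $P'\leq P$. With the notation of Lemma \ref{triangles} (2), put
$$P^{(t)}=N_t\oplus U_{t+1}\oplus\cdots\oplus U_k.$$
Then $P^{(0)}=P$ is good and $P^{(k)}=P'$. Suppose that $P^{(t-1)}$ is good. Write $N_{t-1}=W\oplus X_{z_1}\oplus\cdots\oplus X_{z_l}$, where $W$ collects the summands indexed by $H(P)$. As $P^{(t-1)}$ is good, $e_{z_s}(P^{(t-1)})\leq1$ for all $s$. This remains true for lower objects, by Lemma \ref{mono}. Since
$$N_t\in U_t*W*X_{z_1}*\cdots*X_{z_l},$$
we pass from $P^{(t-1)}$ to $P^{(t)}$ by one application of Step 2, followed by $l$ applications of Step 1. So $P^{(t)}$ is good.\qed

\subsection{Type $A$}
Let $\Glie=sl_h$. For integers $a,b$ with $0<b-a<h$, we denote the point $(b-a,a+b)$ by $[a,b]$. These points form one parity class. We write
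$$[a,b]\to[c,d]\quad\text{if}\quad a<c\leq b<d\leq a+h.$$
Then $o(x,y)=1$ if $x\to y$, and $o(x,y)=0$ otherwise. So $e_y(m)$ counts the factors $Y_x$ of $m$ with $x\to y$.

\begin{prop}\label{typea}
In type $A$, condition (ii) of Theorem \ref{main} is equivalent to the following conditions, for all $[a,b]\in\supp(m)$ and all points $y\notin\supp(m)$.
\begin{enumerate}
\item If $[a,b]\to[c,d]$ with $[c,d]$ heavy, and $y=[a,d]$ or $y=[c,b]$, then $e_y(m)\leq1$.
\item If $[a,b]\to[c,d']$ and $[a,b]\to[c',d]$ with both targets heavy, $c<c'$, $d<d'$, and $y=[c,d]$, then $e_y(m)\leq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Y_{[c,c]}=Y_{[c,c+h]}=1$. The monomials of $V_{[a,b]}$ are (see \cite{MY})
$$n=\prod_{t=0}^kY_{[c_t,d_{t+1}]}\prod_{t=1}^kY_{[c_t,d_t]}^{-1},$$
where $k\geq0$, $a=c_0<\cdots<c_k\leq b$ and $a+h\geq d_1>\cdots>d_{k+1}=b$. If the points $[c_t,d_t]$ are heavy, then $m'=mY_{[a,b]}^{-1}n$ is dominant. By Lemma \ref{mono}, (ii) asks that $e_y(m')\leq1$ for the points $y=[c_t,d_{t+1}]$ outside $\supp(m)$. No point $x$ of $\supp(n)$ satisfies $x\to y$, and $[a,b]\to y$ exactly when $0<t<k$. So $e_y(m')=e_y(m)-1$ if $0<t<k$, and $e_y(m')=e_y(m)$ otherwise. This gives (2) and (1), and all these conditions arise with $k\leq2$.
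\end{proof}

\begin{rem}
For $sl_2$, condition (ii) is empty. So $M(m)$ is small if and only if, along each maximal string of length at least $2$ in $\supp(m)$, the exponents are $1,\dots,1,\alpha,\beta$ with $\alpha\leq\beta$.

In general (ii) cannot be dropped. For $sl_4$, the monomial $(Y_{2,0}Y_{1,3}Y_{3,3})^k$ satisfies (i) for all $k$. By Proposition \ref{typea}, its standard module is small if and only if $k\leq2$.
\end{rem}

In a fixed parity class, the highest monomials of tame modules are the snakes $m=\prod_tY_{i_t,p_t}$, with $p_{t+1}-p_t\geq|i_{t+1}-i_t|+2$ \cite{NT,MY}. So the following result answers the other half of \cite[Conjecture 10.4]{N3}.

\begin{cor}\label{tame}
For a snake $m$, the module $M(m)$ is small if and only if, for all $t$,
$$p_{t+2}-p_t>\min(i_t+i_{t+2},\ 2h-i_t-i_{t+2}).$$
\end{cor}

\begin{proof}
Write $x_t=(i_t,p_t)=[a_t,b_t]$. The sequences $(a_t)$ and $(b_t)$ are strictly increasing. So if $x_s\to x_t$ and $s<s'<t$, then $x_{s'}\to x_t$. Hence there is a heavy point if and only if $x_t\to x_{t+2}$ for some $t$. The inequality in the statement is the negation of $x_t\to x_{t+2}$. We conclude by Corollary \ref{simple}.
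\end{proof}

\subsection{Non simply-laced types}\label{nonsl}
We number the nodes along the diagram. The long nodes are $1,\dots,\ell-1$ in $B_\ell$, $\ell$ in $C_\ell$, $1,2$ in $F_4$, and $1$ in $G_2$.

Theorem \ref{main} does not extend as it stands. In type $B_2$, the monomial $Y_{1,0}Y_{1,4}Y_{2,1}$ has no heavy point, but it lies above $Y_{2,1}^2Y_{2,3}$, which violates the inequality of Theorem \ref{num}. For Kirillov-Reshetikhin modules, the answer is as follows.

\begin{thm}\label{kr}
Let $m=Y_{i,0}Y_{i,2r_i}\cdots Y_{i,2r_i(k-1)}$. Then $M(m)$ is small if and only if $k\leq\kappa_i$, where:
\begin{center}
\begin{tabular}{ll}
$B_\ell$ $(\ell\geq2)$ & $\kappa_1=\infty$, \ $\kappa_\ell=3$, \ $\kappa_i=2$ otherwise;\\
$C_\ell$ $(\ell\geq3)$ & $\kappa_1=\ell+1$, \ $\kappa_{\ell-1}=3$, \ $\kappa_i=2$ otherwise;\\
$F_4$ & $(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=(3,2,3,4)$;\\
$G_2$ & $(\kappa_1,\kappa_2)=(2,4)$.
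\end{tabular}
\end{center}
\end{thm}

\begin{proof}
If $\kappa_i$ is finite, the denominators listed in \cite[Appendix A]{KKOP2} show that $o((i,0),(i,2r_is))\geq1$ for $s=1$ and for $s=\kappa_i$. So for $k>\kappa_i$, the last point $y$ of $\supp(m)$ has $e_y(m)\geq2$. By Theorem \ref{num}, $M(m)$ is not small.

For the converse, we start with type $B_\ell$ and $i=1$. For $x=(j,s)$ put $x^\dagger=(j,s+4\ell-2)$. The lowest monomial of $V_x$ is $Y_{x^\dagger}^{-1}$, and all monomials of $V_x$ lie above it \cite[Section 6]{FM}. Define additive functions $\hat e_y$ on monomials by
$$Y_xY_{x^\dagger}=\prod_yB_y^{\hat e_y(Y_x)}.$$
Proposition \ref{pole} gives $o(x,y)\leq\hat e_y(Y_x)$. Also $\prod_yB_y^{\hat e_y(B_z)}=B_zB_{z^\dagger}$, so $\hat e_y(B_z)\geq0$. Hence $e_y(m')\leq\hat e_y(m')\leq\hat e_y(m)$ for all dominant $m'\leq m$. Now
$$Y_{1,0}Y_{1,4\ell-2}=\prod_{j=1}^{\ell}A_{j,2j}A_{j,4\ell-2-2j},$$
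and $2j\not\equiv4\ell-2-2j$ modulo $4$. So the translates of this product by multiples of $4$ have no common factor $A_{j,s}$. Therefore $\hat e_y(m)\leq1$ for all $y$, and $M(m)$ is small for all $k$, by Theorem \ref{num}.

We reduce the other cases to subdiagrams. Give the edge $\{j,l\}$ the length $\min(r_j,r_l)$, and let $\rho(j)$ be the distance from $i$ to $j$. We claim that if $m\prod A_{j,s}^{-a_{j,s}}\leq m$ is dominant and $a_{j,s}>0$, then
\begin{equation}\label{window}
s-r_j\geq\rho(j),\qquad s+r_j\leq2r_i(k-1)-\rho(j).
\end{equation}
Take a counterexample to the first inequality with $s-r_j$ minimal. The factor $Y_{j,s-r_j}^{-1}$ of $A_{j,s}^{-1}$ cannot be cancelled by $m$. So it is cancelled by some $A_{l,s'}^{-1}$ with $a_{l,s'}>0$ and $l$ adjacent to $j$. The formula for $A_{l,s'}$ gives $s-r_j\geq s'-r_l+\min(r_j,r_l)$. By minimality $s'-r_l\geq\rho(l)$, so $s-r_j\geq\rho(j)$, a contradiction. The second inequality is symmetric.

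So only the nodes of $J=\{j\mid\rho(j)+r_j\leq r_i(k-1)\}$ occur. By Proposition \ref{known} (4), it suffices to prove smallness for $\Glie_J$. If $k=1$, then $J$ is empty. For $2\leq k\leq\kappa_i<\infty$, there are three cases.
\begin{itemize}
\item $J$ is of type $A$, and $i$ is an end node or the only node. This holds when $i$ is short, and when $k=2$ and $i$ has no short neighbor. Then Corollary \ref{simple} applies.
\item $J$ is of type $B_2$ or $B_3$, with $i$ as its first node. This holds in the remaining cases with $r_i=2$, and it was treated above.
\item $\Glie$ is of type $G_2$ and $m=Y_{1,0}Y_{1,6}$. By (\ref{top}) and (\ref{window}), a dominant $m'<m$ satisfies $m'\leq mA_{1,3}^{-1}=Y_{2,1}Y_{2,3}Y_{2,5}$. The standard module of this monomial is small by the first case, and $L(m)$ is special by \cite{He1}.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{KKOP2}

\bibitem[B]{B} {\bf K. Bongartz}, {\it On degenerations and extensions of finite dimensional modules}, Adv. Math. {\bf 121} (1996)

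\bibitem[BM]{BM} {\bf W. Borho and R. MacPherson}, {\it Partial resolutions of nilpotent varieties}, Ast\'erisque {\bf 101--102} (1983)

\bibitem[C]{C} {\bf V. Chari}, {\it Minimal affinizations of representations of quantum groups: the rank 2 case}, Publ. Res. Inst. Math. Sci. {\bf 31} (1995)

\bibitem[CFM]{CFM} {\bf P. Cao, R. Fujita and K. Murakami}, {\it Partial $F$-invariants and cluster categorifications}, arXiv:2609.08781

\bibitem[CP]{CP} {\bf V. Chari and A. Pressley}, {\it A Guide to Quantum Groups}, Cambridge University Press (1994)

\bibitem[CY]{CY} {\bf A. Contu and F. Yang}, {\it Degenerations in graded quiver varieties and in derived categories of Dynkin quivers}, arXiv:2602.23939

\bibitem[F]{F} {\bf R. Fujita}, {\it Graded quiver varieties and singularities of normalized R-matrices for fundamental modules}, Selecta Math. {\bf 28} (2022)

\bibitem[FM]{FM} {\bf E. Frenkel and E. Mukhin}, {\it Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. {\bf 216} (2001)

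\bibitem[FR]{FR} {\bf E. Frenkel and N. Reshetikhin}, {\it The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, Contemp. Math. {\bf 248} (1999)

\bibitem[GTL]{GTL} {\bf S. Gautam and V. Toledano Laredo}, {\it Yangians, quantum loop algebras, and abelian difference equations}, J. Amer. Math. Soc. {\bf 29} (2016)

\bibitem[Ha]{Ha} {\bf D. Happel}, {\it On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. {\bf 62} (1987)

\bibitem[He1]{He1} {\bf D. Hernandez}, {\it The Kirillov-Reshetikhin conjecture and solutions of T-systems}, J. Reine Angew. Math. {\bf 596} (2006)

\bibitem[He2]{He2} {\bf D. Hernandez}, {\it On minimal affinizations of representations of quantum groups}, Comm. Math. Phys. (2007), arXiv:math/0607527

\bibitem[He3]{He3} {\bf D. Hernandez}, {\it Smallness problem for quantum affine algebras and quiver varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 41} (2008); statements numbered as in arXiv:math/0607526

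\bibitem[KKKO]{KKKO} {\bf S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh}, {\it Simplicity of heads and socles of tensor products}, Compos. Math. {\bf 151} (2015)

\bibitem[KKOP1]{KKOP1} {\bf M. Kashiwara, M. Kim, S.-j. Oh and E. Park}, {\it Monoidal categorification and quantum affine algebras}, Compos. Math. {\bf 156} (2020)

\bibitem[KKOP2]{KKOP2} {\bf M. Kashiwara, M. Kim, S.-j. Oh and E. Park}, {\it Simply laced root systems arising from quantum affine algebras}, Compos. Math. {\bf 158} (2022), arXiv:2003.03265

\bibitem[KS]{KS} {\bf B. Keller and S. Scherotzke}, {\it Graded quiver varieties and derived categories}, J. Reine Angew. Math. {\bf 713} (2016)

\bibitem[L]{L} {\bf G. Lusztig}, {\it On quiver varieties}, Adv. Math. {\bf 136} (1998)

\bibitem[MY]{MY} {\bf E. Mukhin and C. A. S. Young}, {\it Path description of type B $q$-characters}, Adv. Math. {\bf 231} (2012)

\bibitem[N1]{N1} {\bf H. Nakajima}, {\it Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. {\bf 14} (2001)

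\bibitem[N2]{N2} {\bf H. Nakajima}, {\it $t$-analogs of $q$-characters of Kirillov-Reshetikhin modules of quantum affine algebras}, Represent. Theory {\bf 7} (2003)

\bibitem[N3]{N3} {\bf H. Nakajima}, {\it Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. {\bf 160} (2004)

\bibitem[NT]{NT} {\bf M. Nazarov and V. Tarasov}, {\it Representations of Yangians with Gelfand-Zetlin bases}, J. Reine Angew. Math. {\bf 496} (1998)

\bibitem[Q]{Q} {\bf F. Qin}, {\it $t$-analog of $q$-characters, bases of quantum cluster algebras, and a correction technique}, Int. Math. Res. Not. (2014)

\bibitem[ST]{ST} {\bf A. Savage and P. Tingley}, {\it Quiver Grassmannians, quiver varieties and the preprojective algebra}, Pacific J. Math. {\bf 251} (2011)

\end{thebibliography}
\end{document}
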